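\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\II{\mathrm{II}}
\def\Vol{\operatorname{Vol}}
\def\SE{\mathcal{S}^{\mathrm{emb}}}
\def\SI{\mathcal{S}^{\mathrm{iso}}}
\def\DD{\mathcal{D}}
\def\ee{\mathbf{e}}
\def\uu{\mathbf{u}}
\begin{document}
\title[Causal set action]{The causal set action of a region with timelike boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a bounded region of $d$-dimensional Minkowski space whose boundary has a timelike part $T$. It has been conjectured that the mean causal set action of $M$ at density $\rho$ grows like a universal multiple of $\Vol(T)\rho^{1/d}$, both when order intervals are counted in the ambient space and when they are counted in $M$. We prove the first statement for every bounded set of finite perimeter. We show that the second holds for $d=2$, with constant $\pi^{3/2}/8$, and is false for every $d\ge3$. The failure is caused by light rays which graze $T$. For a ball at rest in $4$ dimensions, the mean action tends to $-\infty$ like $\rho^{3/8}$.
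\end{abstract}
\maketitle

\section{Introduction}

Causal set theory models spacetime by a locally finite partial order. The proposal goes back to Bombelli, Lee, Meyer and Sorkin \cite{BLMS}, and a survey may be found in \cite{Su}. The best studied action for such an order is due to Benincasa and Dowker \cite{BD}; it was extended to all dimensions in \cite{DG,Gl}. To see what it measures, one samples the order from a spacetime region by a Poisson process and lets the density grow. If the region has a timelike boundary, the mean action has been conjectured to diverge in proportion to the volume of that boundary \cite{Be,DLL}. This paper decides that conjecture for regions of Minkowski space.

The mean action resembles the heat content of a region in an ambient space. It pairs the characteristic function of the region with its image under an integral kernel, and no boundary condition is imposed. For the heat kernel, the first correction term is given by the perimeter \cite{MPPP}. Van den Berg and Gilkey \cite{BG} treated data which are singular at the boundary. They regularize a scale invariant model integral by subtracting a quantity with known asymptotics, obtain an anomalous power by scaling, continue its coefficient analytically, and find a logarithm where two exponents collide. Our argument has some similar features. The quantity we subtract is the action computed in the ambient space, the model is a parabolic cylinder, and the collision occurs in dimension $3$.

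Let $d\ge2$. Give $\R^d$ the inner product $\langle x,x\rangle=-x_0^2+x_1^2+\dots+x_{d-1}^2$. We use $|\cdot|$ for the Euclidean norm and for Lebesgue measure. Write $x\prec y$ if $y-x$ is future timelike, and let $\tau=\tau(x,y)$ be the proper time. The interval $I(x,y):=\{z:x\prec z\prec y\}$ has volume
$$V=v_d\tau^d,\qquad v_d:=\frac{2^{1-d}\pi^{(d-1)/2}}{d\,\Gamma(\frac{d+1}2)}\,.$$

\subsection{The mean action and the conjecture}
Sample a bounded set $M\subset\R^d$ by a Poisson process of intensity $\rho$. Let $N_0$ be the number of points. For $i\ge1$, let $N_i$ be the number of pairs $x\prec y$ with exactly $i-1$ points in $I(x,y)$. If $d=4$, the action in Planck units is
$$\tfrac4{\sqrt6}\,\rho^{-1/2}\,(N_0-N_1+9N_2-16N_3+8N_4)\,.$$
There are two ways to count the points of $I(x,y)$. In the {\it embedded regime} the process is extended to $\R^d$ for this purpose. In the {\it isolated regime} $M$ is the whole spacetime and only points of $M$ count. Set $V^{\mathrm{emb}}:=V$ and $V^{\mathrm{iso}}:=|I(x,y)\cap M|$. In either regime, and in any dimension, the mean action is \cite[Equation (7)]{DLL}
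\begin{equation}\label{E1.a}
\mathcal{S}^\bullet(\rho)=\beta_d\,\rho^{2/d}\Big\{\gamma_d|M|-\rho\iint_{x,y\in M,\ x\prec y}f(\rho V^\bullet)\,dx\,dy\Big\}\,.
\end{equation}
Here $\beta_d>0$ is the constant of \cite{DG,Gl}, with $\beta_2=4$ and $\beta_4=4/\sqrt6$, and
$$n:=\lfloor d/2\rfloor+1,\qquad
f(u):=\prod_{k=1}^n\Big(1+\frac d{2k}u\partial_u\Big)e^{-u},\qquad
\gamma_d:=\frac{\pi^{(d-2)/2}\,\Gamma(n+1-\frac d2)}{d\,n!\,v_d}\,.$$
The constant $\gamma_d$ is the ratio $-\alpha_d/\beta_d$ of those papers. The Mellin transform of $f$ is
\begin{equation}\label{E1.b}
\hat f(s):=\int_0^\infty u^{s-1}f(u)\,du=\Gamma(s)\prod_{k=1}^n\Big(1-\frac{ds}{2k}\Big)\,.
\end{equation}

Let $T$ be the timelike part of $\partial M$ and let $\Vol(T)$ be its Lorentzian volume. Conjecture 2 of Dowker, Liu and Lloyd-Jones \cite{DLL}, which they attribute to \cite{Be}, asserts that there are constants $a_d^{\mathrm{emb}}$ and $a_d^{\mathrm{iso}}$, depending only on $d$, with
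\begin{equation}\label{E1.c}
\lim_{\rho\to\infty}\rho^{-1/d}\mathcal{S}^\bullet(\rho)=a_d^\bullet\Vol(T)\,.
\end{equation}
They single out the isolated regime as the one more relevant to the sum over histories.

\subsection{The embedded regime}
Suppose $M$ has finite perimeter, with reduced boundary $\partial^*M$ and Euclidean unit normal $\nu$. Set
$$\Vol(T):=\int_{\partial^*M}\langle\nu,\nu\rangle_+^{1/2}\,d\mathcal{H}^{d-1}\,.$$
For a piecewise smooth boundary this is the usual volume of the timelike part. Our first result proves the conjecture in the embedded regime.

\begin{theorem}\label{T1.1}
Let $d\ge2$ and let $M\subset\R^d$ be a bounded set of finite perimeter. Then
$$\lim_{\rho\to\infty}\rho^{-1/d}\SE(\rho)=a_d\Vol(T),\quad\text{where}\quad
a_d:=\beta_d\,\frac{\pi^{(d-3)/2}\,\Gamma(1+\frac1d)\,\Gamma(n-\frac{d-1}2)}{2d\,n!\,v_d^{1+1/d}}>0\,.$$
\end{theorem}

\subsection{The isolated regime in dimension at least 4}
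Let $\Omega\subset\R^d$ be open. Assume that $\partial\Omega$ is a smooth timelike hypersurface near the slab $\{0\le x_0\le L\}$, and that $M:=\Omega\cap\{0<x_0<L\}$ is bounded, connected and non-empty. We then call $M$ a {\it walled region}; its wall is $T=\partial\Omega\cap\{0<x_0<L\}$. We say that $M$ is {\it convex} if $\Omega$ is. In that case the chronological order intrinsic to $M$ agrees with $\prec$, so the isolated regime is unambiguous. The basic example is a cylinder $(0,L)\times K$ over a smooth convex body $K\subset\R^{d-1}$.

At $b\in\partial\Omega$, let $N$ be the inward unit normal and let $E$ be a future unit timelike tangent vector which depends smoothly on $b$. Let $\II$ be the second fundamental form, which is non-negative if $\Omega$ is convex. The null tangent directions are those of the vectors $E+\omega$, where $\omega$ ranges over the sphere $S^{d-3}$ of unit tangent vectors orthogonal to $E$. Let $db$ be the Lorentzian volume element of $\partial\Omega$. The central result of the paper is the following.

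\begin{theorem}\label{T1.2}
Let $d\ge4$ and let $M$ be a convex walled region. Assume that $\II(k,k)>0$ for every null tangent vector $k\ne0$ at every point of $\overline T$. Then
$$\lim_{\rho\to\infty}\rho^{-\frac{d-1}{2d}}\SI(\rho)=-C_d\,\hat f\Big(\frac{d+5}{2d}\Big)\int_T\int_{S^{d-3}}\II(E+\omega,E+\omega)^{-\frac{d-3}2}\,d\omega\,db\,,$$
where $C_d>0$ depends only on $d$ and is given by Equation~\eqref{E5.b}. The limit is non-zero unless $d\equiv3\pmod4$.
\end{theorem}

Since $\frac{d-1}{2d}>\frac1d$, this contradicts Equation~\eqref{E1.c}. If $d=4$, then $\hat f(\frac98)=\frac5{128}\Gamma(\frac98)>0$. For the cylinder over a ball of radius $R$ we therefore have
$$\SI(\rho)\sim-\tfrac{5\pi^2}{16}\,\Gamma(\tfrac98)\,C_4\,L\,R^{5/2}\rho^{3/8},\qquad\text{while}\qquad\SE(\rho)\sim4\pi a_4\,L\,R^2\rho^{1/4}\,.$$

The exponent has a simple origin. An interval of proper time $\tau$ has width $\tau$, but it can be made very long by a boost. It can lie along a curved wall for a length of order $\tau^{1/2}$, and the boosts which permit this fill a volume of order $\tau^{-(d-3)/2}$. The next result needs no lower bound on the curvature, and it provides a counterexample in the dimensions left open by Theorem~\ref{T1.2}.

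\begin{theorem}\label{T1.3}
Let $M=(0,L)\times K$, where $K\subset\R^{d-1}$ is a bounded open convex set with real analytic boundary. Then $\rho^{-1/d}\SI(\rho)$ is unbounded as $\rho\to\infty$ in each of the following cases:
\begin{enumerate}
\item $d=4,5,6$ and $K$ is arbitrary.
\item $d\ge4$ and $K=\{(p',p_{d-1})\in\R^{d-2}\times\R:|p'|^{2d}+p_{d-1}^2<1\}$.
\end{enumerate}
\end{theorem}

\subsection{Log terms and low dimensions}
The exponents $\frac{d-1}{2d}$ and $\frac1d$ collide when $d=3$. The resulting logarithm is differentiated away by one factor in the definition of $f$, but its coefficient survives. That coefficient distinguishes flat walls from curved ones.

\begin{theorem}\label{T1.4}
Let $d=3$ and let $M=(0,L)\times K$, where $K\subset\R^2$ is a bounded open convex set with smooth boundary. Let $P$ be the length of $\partial K$ and let $P_0$ be the length of the subset where the curvature vanishes. Let $A:=A(0,\frac43)>0$ be the universal constant given by Equation~\eqref{E4.a}.
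\begin{enumerate}
\item $\displaystyle\lim_{R\to\infty}\frac1{\log R}\int_1^R\rho^{-1/3}\SI(\rho)\,\frac{d\rho}\rho=a_3L\,\{(1+A)P+AP_0\}$.
\item If the curvature is everywhere positive, then $\rho^{-1/3}\SI(\rho)\to a_3(1+A)LP$.
\end{enumerate}
\end{theorem}

Comparing a disc with a body that has a flat side shows that no constant $a_3^{\mathrm{iso}}$ exists. When $d=2$ the wall has no null tangent, and the conjecture holds without any convexity.

\begin{theorem}\label{T1.5}
Let $d=2$ and let $M$ be a walled region. Then
$$\lim_{\rho\to\infty}\rho^{-1/2}\SI(\rho)=\frac{\pi^{3/2}}8\Vol(T)\,.$$
\end{theorem}

We do not treat curved ambient spacetimes. Nor do we treat non-convex walls in the isolated regime when $d\ge3$.

\subsection{Previous results}
The evidence for Equation~\eqref{E1.c} is collected in \cite{DLL}. In the embedded regime it includes exact computations for a triangle and a strip when $d=2$, and a partly numerical analysis of a flat slab in higher dimensions. There are also simulations for $d=3$, of a ball in the embedded regime and of a cube in the isolated regime. The values reported there for $d=2$ are $a_2^{\mathrm{emb}}=\frac12\sqrt{\pi/2}$ and, numerically, $a_2^{\mathrm{iso}}\approx0.6959$. Theorem~\ref{T1.1} reproduces the first, and Theorem~\ref{T1.5} identifies the second as $\pi^{3/2}/8=0.6960\dots$. The recent paper \cite{BK} still describes this work as evidence. We know of no earlier proof for a general class of regions, and of no earlier counterexample. Regions without timelike boundary are the subject of a separate conjecture \cite{Do,MW}, which we do not address.

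Several ingredients are borrowed. The Fourier symbols of causal set wave operators were studied in \cite{ASS}. Writing the action through the overlap of $M$ with its translates is the weighted integral method described in \cite{DLL}. That the perimeter is encoded in the high frequency mass of $|\widehat{1_M}|^2$ is known; see for example \cite{BeG}. Our parabolic scaling is the one familiar from caps of convex bodies \cite{SW}. We shall use the following result of Galerne \cite{Ga}.

\begin{theorem}\label{T1.6}
Let $M$ have finite measure and finite perimeter, and let $g(z):=|M\cap(M-z)|$. Then $g(0)-g(z)\le\frac12|z|\,\mathcal{H}^{d-1}(\partial^*M)$ and
$$\lim_{l\downarrow0}\frac{g(0)-g(lz)}l=\frac12\int_{\partial^*M}|z\cdot\nu|\,d\mathcal{H}^{d-1}\,,$$
where $z\cdot\nu$ is the Euclidean pairing.
\end{theorem}

\subsection{Outline of the paper}
Section~\ref{S2} contains the proof of Theorem~\ref{T1.1}, which rests on the analytic continuation of a homogeneous kernel. In Section~\ref{S3} we subtract the embedded action from the isolated one and prove Theorem~\ref{T1.5}. In Section~\ref{S4} we localize this difference at a convex wall. Theorems~\ref{T1.2} and~\ref{T1.3} are derived in Section~\ref{S5}, and Theorem~\ref{T1.4} in Section~\ref{S6}. Throughout, $c$ and $C$ are positive constants which may depend on $M$ and may change from line to line.

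\section{The proof of Theorem~\ref{T1.1} -- the embedded regime}\label{S2}

\subsection{The symbol}
Let $l:=\rho^{-1/d}$. For $Z\ne0$ with $|\arg Z|\le\pi$, define
\begin{align*}
G(s)&:=\frac{\pi^{(d-2)/2}\,2^{d-ds-1}}{n!\,v_d^s}\,\Gamma(s)\,\Gamma\Big(\frac{d-ds}2\Big)\,\Gamma\Big(n+1-\frac{ds}2\Big),\\
\Psi(Z)&:=\frac1{2\pi i}\int_{\Re s=1/d}G(s)\,Z^{(ds-d)/2}\,ds\,.
\end{align*}
By Stirling's formula, $G$ decays on vertical lines like a power times $e^{-\pi(d+1)|\Im s|/2}$. The factor $Z^{(ds-d)/2}$ grows at most like $e^{\pi d|\Im s|/2}$. Thus the integral converges absolutely and the contour may be moved. Since $\Psi(\bar Z)=\overline{\Psi(Z)}$, the function $\psi(\lambda):=\Re\Psi(\lambda\pm i0)$ of a real variable does not depend on the sign.

\begin{lemma}\label{L2.1}\
\begin{enumerate}
\item $\Psi$ is bounded and continuous, and $\Psi(Z)=\gamma_d+O(|Z|)$ as $Z\to0$. We set $\psi(0):=\gamma_d$.
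\item If $\lambda\in\R$, then $\displaystyle\frac{\beta_d}\pi\int_0^\infty\{\gamma_d-\psi(\lambda r^2)\}\frac{dr}{r^2}=a_d\,\lambda_+^{1/2}$.
\item If $M$ is bounded and measurable, then
$$\SE(\rho)=\frac{\beta_d}{(2\pi)^d\,l^2}\int_{\R^d}|\widehat{1_M}(\xi)|^2\,\{\gamma_d-\psi(l^2\langle\xi,\xi\rangle)\}\,d\xi\,.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The definition gives $|\Psi(Z)|\le C|Z|^{(1-d)/2}$. We have $2n+2\ge d+3$. Hence the only poles of $G$ in $0<\Re s<1+\frac3d$ are the simple poles at $s=1$ and $s=1+\frac2d$. The residue at $s=1$ is $-\gamma_d$. Moving the contour to $\Re s=1+\frac5{2d}$ proves Assertion~(1).

If the contour is moved only to $\Re s=1+\frac1d$, the integral represents $\Psi-\gamma_d$. For $\lambda\ne0$, Mellin inversion then gives
$$\int_0^\infty\{\Psi((\lambda\pm i0)r^2)-\gamma_d\}\frac{dr}{r^2}=\frac1d\,G\Big(1+\frac1d\Big)(\lambda\pm i0)^{1/2}\,.$$
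We take real parts and note that $a_d=-\beta_dG(1+\frac1d)/(\pi d)$. This proves Assertion~(2).

Let $\delta>0$ and let $Z_\delta:=(\delta-i\xi_0)^2+\xi_1^2+\dots+\xi_{d-1}^2$, which does not lie in $(-\infty,0]$. For $0<\Re s<2/d$, the formula of M.~Riesz \cite{Ri} states that
$$\int_{0\prec z}\tau(0,z)^{-ds}e^{-\delta z_0+i\xi\cdot z}dz
=\pi^{\frac{d-2}2}2^{d-ds-1}\,\Gamma\Big(\frac{d-ds}2\Big)\Gamma\Big(1-\frac{ds}2\Big)Z_\delta^{(ds-d)/2}.$$
By Equation~\eqref{E1.b}, $\hat f(s)\Gamma(1-\frac{ds}2)=\Gamma(s)\Gamma(n+1-\frac{ds}2)/n!$. We write $f$ as an inverse Mellin transform on the line $\Re s=1/d$ and obtain
$$\int_{0\prec z}f(\rho V(0,z))\,e^{-\delta z_0+i\xi\cdot z}dz=\rho^{-1}\Psi(l^2Z_\delta)\,.$$
The double integral in Equation~\eqref{E1.a} equals $\int_{0\prec z}g(z)f(\rho V(0,z))dz$, and $\hat g=|\widehat{1_M}|^2$ is integrable with integral $(2\pi)^d|M|$. We insert $e^{-\delta z_0}$ and apply Parseval's formula. By Assertion~(1) we may let $\delta\downarrow0$. Taking real parts gives Assertion~(3).
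\end{proof}

\subsection{Sets of finite perimeter}
Let $\mu_l$ be the image of the finite measure $l^{-1}(2\pi)^{-d}|\widehat{1_M}|^2d\xi$ under $\xi\mapsto l\xi$. Define $\mu$ by
$$\int\phi\,d\mu:=\int_{\partial^*M}\int_{\R}\phi(r\nu)\frac{dr}{2\pi r^2}\,d\mathcal{H}^{d-1}\,.$$
Since $\int_\R(1-\cos ar)r^{-2}dr=\pi|a|$, Theorem~\ref{T1.6} shows that for each $z$
$$\int(1-\cos z\cdot\xi)\,d\mu_l=\frac{g(0)-g(lz)}l\longrightarrow\int(1-\cos z\cdot\xi)\,d\mu\quad\text{as }l\downarrow0\,.$$
Thus the symmetric infinitely divisible laws with L\'evy measures $\mu_l$ converge to the one with L\'evy measure $\mu$. By \cite[Theorem 8.7]{Sa}, it follows that $\int\phi\,d\mu_l\to\int\phi\,d\mu$ for every bounded continuous $\phi$ which vanishes near $0$. The first statement of Theorem~\ref{T1.6} gives, uniformly in $l$,
$$\int_{|\xi|\le\delta}|\xi|^2d\mu_l\le C\delta^2\sum_j\int\{1-\cos(\xi_j/\delta)\}\,d\mu_l\le C\delta\,,$$
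and the same bound holds for $\mu$. So the convergence extends to every continuous $\phi$ with $|\phi(\xi)|\le C\min(1,|\xi|^2)$. By Lemma~\ref{L2.1}~(1), we may take $\phi(\xi)=\gamma_d-\psi(\langle\xi,\xi\rangle)$. The other two assertions of that lemma now yield
$$l\,\SE(\rho)=\beta_d\int\phi\,d\mu_l\longrightarrow\beta_d\int\phi\,d\mu=a_d\int_{\partial^*M}\langle\nu,\nu\rangle_+^{1/2}d\mathcal{H}^{d-1}\,.$$
This proves Theorem~\ref{T1.1}.\hfill\qed

\section{The regularized action and the 2-dimensional setting}\label{S3}

\subsection{Notational conventions}\label{S3.1}
For $x\prec y$ in $M$, let $w:=V^{\mathrm{iso}}/V\le1$. Set
$$\epsilon:=(v_d\rho)^{-1/d},\qquad Q(u,w):=\frac{f(uw)-f(u)}{1-w},\qquad q_s(w):=\frac{w^{-s}-1}{1-w}\,.$$
The functions $Q$ and $q_s$ extend smoothly to $w=1$, and $q_s\ge s$ if $s>0$. We have
\begin{equation}\label{E3.a}
\SI=\SE-\beta_d\,\rho^{1+2/d}\,\DD,\qquad
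\DD(\rho):=\iint_{x,y\in M,\ x\prec y}(1-w)\,Q(\rho V,w)\,dx\,dy\,.
\end{equation}
We shall see that $w\ge c_0>0$ for the regions we consider. For such $w$ and for $s>0$,
\begin{equation}\label{E3.b}
|Q|+|\partial_wQ|\le Ce^{-cu},\qquad\int_0^\infty\sigma^{ds-1}Q(\sigma^d,w)\,d\sigma=\frac1d\,\hat f(s)\,q_s(w)\,.
\end{equation}
In particular, for any fixed $\tau_0>0$, the pairs with $\tau>\tau_0$ contribute $O(e^{-c\rho})$ to $\DD$.

\subsection{The proof of Theorem~\ref{T1.5}}
Let $d=2$. Then $M$ lies between two disjoint timelike curves. Its intrinsic order is $\prec$: we may join $x$ to $y$ in $M$ by following the straight segment, and a slight inward translate of a wall wherever the segment crosses that translate.

The interval $I(x,y)$ is a rectangle with null sides. The set $I(x,y)\setminus M$ consists of at most two curvilinear triangles, one at each lateral corner. Let $\mu_\pm V$ be their areas, so that $1-w=\mu_++\mu_-$. The walls are uniformly timelike. Hence the two null sides of each triangle have comparable lengths, and $\mu_\pm\le1-c$. If both triangles are present and $\tau$ is small, the rectangle reaches from one wall to the other and has width $O(\tau^2)$, so $\mu_\pm=O(\tau^2)$. Thus $w\ge c_0$ for small $\tau$. For the other pairs this follows by compactness.

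Consider the contribution of $\mu_-$ to Equation~\eqref{E3.a} for $\tau\le\tau_0$; that of $\mu_+$ is similar. The corner which is cut off lies within $C\tau$ of $x$ or of $y$. We may therefore write it as $p=b-\tau hN$ with $b\in\partial\Omega$ and $0<h\le C$. Then for some $\chi\in\R$,
$$y=p+\tfrac12\tau e^{\chi}(E+N),\qquad x=p-\tfrac12\tau e^{-\chi}(E-N)\,.$$
In these coordinates,
$$dx\,dy=(1+O(\tau))\,\tau^2\,d\tau\,db\,dh\,d\chi,\qquad\mu_-=2h^2(1+O(\tau))\,.$$
Both $x$ and $y$ are on the inner side of this wall if and only if $2h(1+O(\tau))<e^{-|\chi|}$. Put $\tau=\epsilon\sigma$. The rescaled integrand is dominated by $C\sigma^2e^{-c\sigma^2}1_{\{h\le Ce^{-|\chi|}\}}$. For fixed $(\sigma,b,h,\chi)$ and small $\epsilon$, the other wall plays no role, and $x$ and $y$ tend to $b$. By dominated convergence and Equation~\eqref{E3.b}, summing over both walls,
$$\epsilon^{-3}\DD\to\tfrac12\hat f(\tfrac32)\,A_2\Vol(T),\qquad
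A_2:=\int_\R\int_0^{e^{-|\chi|}/2}\{(1-2h^2)^{-3/2}-1\}\,dh\,d\chi\,.$$
The inner integral equals $H\{(1-2H^2)^{-1/2}-1\}$, where $H=e^{-|\chi|}/2$. Hence
$$A_2=2\int_0^{1/2}\{(1-2H^2)^{-1/2}-1\}\,dH=\frac\pi{2\sqrt2}-1\,.$$
We have $\hat f(\frac32)=-\sqrt\pi/16$, $v_2=\frac12$, $\beta_2=4$ and $a_2=\sqrt{2\pi}/4$. Equation~\eqref{E3.a} and Theorem~\ref{T1.1} now show that $\rho^{-1/2}\SI$ tends to $a_2(1+A_2)\Vol(T)=\frac18\pi^{3/2}\Vol(T)$.\hfill\qed

\section{Localization at a convex wall}\label{S4}

In this section $d\ge3$ and $M$ is a convex walled region. We first bound $w$ from below. We then describe the scale invariant model. Finally we write $\DD$ as an integral over the wall, by assigning each point of $I(x,y)\setminus\Omega$ to the foot of its normal.

Fix a compact neighborhood $T'$ of $\overline T$ in $\partial\Omega$ on which $\partial\Omega$ is smooth and timelike. The map $(b,h)\mapsto b+hN$ gives coordinates near $T'$. For $b\in T'$, write points as $b+Y+hN$ with $Y$ tangent at $b$. Convexity implies $h>0$ on $\Omega$, and near $b$ the set $\Omega$ is given by
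\begin{equation}\label{E4.0}
h>\tfrac12\II(Y,Y)+O(|Y|^3)\,.
\end{equation}
Let $\ee_0,\dots,\ee_{d-1}$ be the standard basis of $\R^d$. We take $\tau_0$ to be sufficiently small.

\subsection{The volume of a truncated interval}

\begin{lemma}\label{L4.1}
Let $x\prec y$ be points of $M$.
\begin{enumerate}
\item Every point of $I(x,y)$ is within Euclidean distance $\tau$ of the segment $[x,y]$.
\item $w\ge c_0$, where $c_0>0$ depends only on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\uu:=(y-x)/\tau$ and let $\Lambda$ be the pure boost which takes $\ee_0$ to $\uu$. Its contracting null direction and its fixed spatial directions span a null hyperplane $H$, and $|\Lambda X|\le|X|$ for $X\in H$. By the rest frame we mean the picture obtained by applying $\Lambda^{-1}$. There the interval has diameter $\tau$, and each of its points differs from a point of its axis by a vector in $H$. This proves Assertion~(1).

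Since $\tau$ is bounded and we may move $y$ towards $x$, it suffices to prove Assertion~(2) for $\tau\le\tau_0$. Let $p\in\{x,y\}$. If $p$ is not close to $\partial\Omega$, put $\nu_p:=0$. Otherwise $p=b+hN$, and we put
$$\nu_p:=N-\frac{\langle N,\uu\rangle}{\langle E,\uu\rangle}\,E\,.$$
The quotient has modulus less than $1$. Thus $|\nu_p|\le C$, $\langle\nu_p,\uu\rangle=0$, $\langle\nu_p,\nu_p\rangle\le1$ and $\langle\nu_p,N\rangle=1$. In both cases $\Omega$ contains the Euclidean ball of radius $c\tau$ about $p':=p+\frac\tau8\nu_p$. By convexity it contains the $c\tau$-neighborhood of $[x',y']$.

In the rest frame, $x'$ and $y'$ are displaced from the tips by spatial vectors of length at most $\tau/8$. So the middle third of $[x',y']$ is at distance at least $c\tau$ from the boundary of the interval, and it is uniformly transversal to $H$. Add to it a ball of radius $c\tau$ in $H$. The resulting set has volume at least $c\tau^d$, and it lies in $\Lambda^{-1}(I(x,y)\cap\Omega)$. Since $I(x,y)$ lies in the slab, Assertion~(2) follows.
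\end{proof}

\subsection{The model}
For $X\in\R^d$ write $X^+:=X_0+X_1$ and $X_N:=X_{d-1}$. Let $I_0:=I(-\frac12\ee_0,\frac12\ee_0)$, and let $\Lambda_\chi$ be the boost in the $(\ee_0,\ee_{d-1})$-plane with $\Lambda_\chi\ee_0=\cosh\chi\,\ee_0+\sinh\chi\,\ee_{d-1}$. For $\theta=(\chi,h,\zeta)\in\R\times(0,\infty)\times I_0$, set
$$I_\theta:=-h\ee_{d-1}+\Lambda_\chi(I_0-\zeta),\qquad d\theta:=v_d^{-1}\cosh^{d-2}\chi\;d\chi\,dh\,d\zeta\,.$$
Then $I_\theta$ is an interval of unit proper time which contains the point $-h\ee_{d-1}$. Let $x_\theta\prec y_\theta$ be its tips. For $\kappa\ge0$, define
$$\Omega_\kappa:=\{X:X_N>\kappa(X^+)^2\},\quad
\Theta_\kappa:=\{\theta:x_\theta,y_\theta\in\Omega_\kappa\},\quad
w_\kappa(\theta):=v_d^{-1}|I_\theta\cap\Omega_\kappa|,$$
\begin{equation}\label{E4.a}
A(\kappa,s):=\int_{\Theta_\kappa}q_s(w_\kappa(\theta))\,d\theta\,.
\end{equation}
The sets $\Theta_\kappa$ are open, and they increase to $\Theta_0$ as $\kappa\downarrow0$.

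\begin{lemma}\label{L4.2}\
\begin{enumerate}
\item If $\theta\in\Theta_0$, then $h\le e^{-|\chi|}$, and $\zeta$ lies in a set of measure at most $Ce^{-d|\chi|}$ which depends only on $\chi$. Also $|X|\le C\cosh\chi$ on $\overline{I_\theta}$.
\item The measure of $\Theta_0\cap\{|\chi|\ge r\}$ is at most $Ce^{-3r}$ for $r\ge0$.
\item $0<A(0,s)<\infty$ for $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi\ge0$; the other case is the same with $y_\theta$ in place of $x_\theta$. The vector $a:=\zeta+\frac12\ee_0$ is future timelike with $a_0<1$. The condition $(x_\theta)_N>0$ reads
$$h<-a_0\sinh\chi-a_N\cosh\chi\,.$$
This implies $h\le e^{-\chi}$ and $-a_N>a_0\tanh\chi$. The last inequality confines $a$ to a cone of volume at most $C(1-\tanh\chi)^{d/2}\le Ce^{-d\chi}$. Assertions~(1) and~(2) follow.

The set $\Theta_0$ is non-empty, since it contains the points with $\chi=0$ and $0<h<-\zeta_N$. For $\theta\in\Theta_0$ the center of symmetry of $I_\theta$ lies in the half space $\Omega_0$, so $w_0\ge\frac12$. This proves Assertion~(3).
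\end{proof}

\subsection{An integral over the wall}
Let $b\in T'$, $\omega\in S^{d-3}$ and $\eta\ge0$. When $d=3$, the sphere $S^0$ carries counting measure. Choose a linear isometry $B$ of Minkowski space, depending measurably on these data, with
$$B\ee_0=\cosh\eta\,E+\sinh\eta\,\omega,\qquad B\ee_1=\sinh\eta\,E+\cosh\eta\,\omega,\qquad B\ee_{d-1}=N\,.$$
Then, with $k:=E+\omega$,
\begin{equation}\label{E4.b}
b+\tau BX=b+Y+\tau X_NN,\quad\text{where}\quad Y=\tfrac12\tau e^\eta X^+k+O(\tau|X|)\ \text{ is tangent at }b.
\end{equation}
Given $\tau$ and $\theta$, put $x:=b+\tau Bx_\theta$ and $y:=b+\tau By_\theta$. The ratio $w$ for this pair is the proportion of $X\in I_\theta$ with $b+\tau BX\in\Omega$.

We say that the wall has {\it type} $m$ if there is $c>0$ with the following property. Whenever $b\in T'$, the tangent vector $Y$ makes a Euclidean angle at most $c$ with a null tangent line, and $b+Y+hN\in\overline M$, we have $h\ge c|Y|^m$.

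\begin{lemma}\label{L4.3}\
\begin{enumerate}
\item There is a Jacobian $J=1+O(\tau)$ such that, up to an error $O(e^{-c\rho})$,
$$\DD(\rho)=\int_0^{\tau_0}\!\tau^dd\tau\int_{T'}\!db\int_{S^{d-3}}\!d\omega\int_0^\infty\!\sinh^{d-3}\eta\,d\eta\int_{\Theta_0}J\,1_{\{x,y\in M\}}\,Q(\rho v_d\tau^d,w)\,d\theta\,.$$
\item If $x,y\in M$, then $e^\eta\le C\tau^{-1}$. If the wall has type $m$, then $e^\eta\le C\tau^{1/m-1}$.
\item If $\II(k,k)>0$ for all null tangent vectors $k\ne0$ on $\overline T$, then the wall has type $2$ once $T'$ is small enough. The cylinder over a bounded convex set with real analytic boundary has type $m$ for some finite $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Equation~\eqref{E3.a}, restrict to $\tau\le\tau_0$ and write $1-w=V^{-1}\int_{I(x,y)\setminus\overline\Omega}dz$. By Lemma~\ref{L4.1}~(1), each such $z$ is uniquely of the form $b-\tau hN$ with $b\in T'$ and $0<h\le C$. Thus $dz=(1+O(\tau))\,\tau\,db\,dh$. Next write $y-x=\tau B\Lambda_\chi\ee_0$. The standard coordinates on hyperbolic space give
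$$d(y-x)=\tau^{d-1}d\tau\,\cosh^{d-2}\chi\,d\chi\,\sinh^{d-3}\eta\,d\eta\,d\omega\,.$$
The midpoint of $[x,y]$ is $z-\tau B\Lambda_\chi\zeta$ with $\zeta\in I_0$, and its volume element divided by $V$ is $d\zeta/v_d$. These are the coordinates introduced above. By convexity, $x,y\in\Omega$ forces $\theta\in\Theta_0$. This proves Assertion~(1).

The quantity $-\langle y-x,E\rangle=\tau\cosh\chi\cosh\eta$ is bounded, which gives the first bound of Assertion~(2). For the second we may assume that $\eta$ is large. Since $y_\theta^+-x_\theta^+=\cosh\chi$, one of the tips $X$ has $|X^+|\ge\frac12\cosh\chi$, while $|X|\le C\cosh\chi$. For this tip, the vector $Y$ of Equation~\eqref{E4.b} makes an angle $O(e^{-\eta})$ with the line through $k$, and $|Y|\ge c\tau e^\eta\cosh\chi$. Type $m$ therefore gives
$$(\tau e^\eta\cosh\chi)^m\le C\tau\cosh\chi\,.$$
Assertion~(2) follows.

Suppose that $\II$ is positive on null vectors. Then the inequality $h\ge c|Y|^2$ follows from Equation~\eqref{E4.0} when $|Y|$ is small. It extends to bounded $|Y|$ because the segment from $b$ to $b+Y+hN$ lies in $\overline\Omega$. Now suppose that $\partial K$ is real analytic. It contains no segment, so the subanalytic function $(b,p)\mapsto(p-b)\cdot N(b)$ on $\partial K\times\overline K$ vanishes only where $p=b$. By the \L ojasiewicz inequality \cite[Theorem 6.4]{BM}, it is at least $c|p-b|^m$ for some $m$. A nearly null vector has length comparable to that of its spatial part, so the cylinder has type $m$.
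\end{proof}

\section{Grazing rays in dimension at least 4}\label{S5}

\subsection{The proof of Theorem~\ref{T1.2}}\label{S5.1}
In Lemma~\ref{L4.3}~(1), substitute $\tau=\epsilon\sigma$ and $e^\eta=\lambda\tau^{-1/2}$. Then $\lambda\ge\sqrt\tau$ and
$$\tau^dd\tau\,\sinh^{d-3}\eta\,d\eta=\epsilon^{(d+5)/2}\,2^{3-d}\,(1-\tau\lambda^{-2})^{d-3}\,\sigma^{(d+3)/2}\lambda^{d-4}\,d\sigma\,d\lambda\,.$$
By Lemma~\ref{L4.3}~(2,3), the integrand vanishes unless $\lambda\le C$. After division by $\epsilon^{(d+5)/2}$ it is therefore dominated by
$$C\,\sigma^{(d+3)/2}e^{-c\sigma^d}\,\lambda^{d-4}\,1_{\{\lambda\le C\}}\,.$$
This is integrable, because $d\ge4$ and $\Theta_0$ has finite measure.

Fix $(\sigma,b,\omega,\lambda,\theta)$ and let $\epsilon\downarrow0$. In Equation~\eqref{E4.b} we have $Y=\frac12\lambda\sqrt\tau\,X^+k+O(\tau)$. By Equation~\eqref{E4.0}, the point $b+\tau BX$ lies in $\Omega$ if and only if
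\begin{equation}\label{E5.a}
X_N>\kappa(X^+)^2+O(\sqrt\tau),\qquad\text{where}\quad\kappa:=\tfrac18\lambda^2\,\II(k,k)\,.
\end{equation}
Hence $w\to w_\kappa(\theta)$. The tips avoid $\partial\Omega_\kappa$ for almost every $\theta$, and $x$ and $y$ tend to $b$. So $1_{\{x,y\in M\}}\to1_T(b)1_{\Theta_\kappa}(\theta)$ almost everywhere.

Let $s_0:=\frac{d+5}{2d}$. We apply dominated convergence and integrate in $\sigma$ by Equation~\eqref{E3.b} to obtain
$$\epsilon^{-(d+5)/2}\,\DD\longrightarrow\frac{\hat f(s_0)}d\int_T\int_{S^{d-3}}\int_0^\infty2^{3-d}\lambda^{d-4}A(\kappa,s_0)\,d\lambda\,d\omega\,db\,.$$
We change variables using
$$2^{3-d}\lambda^{d-4}d\lambda=2^{(d-5)/2}\,\II(k,k)^{-(d-3)/2}\,\kappa^{(d-5)/2}d\kappa\,.$$
We have $1+\frac2d-s_0=\frac{d-1}{2d}>\frac1d$, so by Theorem~\ref{T1.1} the term $\SE$ in Equation~\eqref{E3.a} is of lower order. This gives the stated limit, with
\begin{equation}\label{E5.b}
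C_d:=\frac{2^{(d-5)/2}\,\beta_d}{d\,v_d^{s_0}}\int_0^\infty\kappa^{(d-5)/2}A(\kappa,s_0)\,d\kappa\,.
\end{equation}

The bounds $w\ge c_0$ and $\lambda\le C$ pass to the limit. Thus $A(\cdot,s_0)$ is bounded and has bounded support, and $C_d$ is finite. It is positive because $q_{s_0}\ge s_0$ and $\Theta_\kappa$ has positive measure for small $\kappa$. Finally, by Equation~\eqref{E1.b}, $\hat f(s_0)=0$ exactly when $4$ divides $d+5$.\hfill\qed

\subsection{The proof of Theorem~\ref{T1.3}}
We locate the first singularity of the Mellin transform of $\DD$. Let $W(u)\ge0$ be the measure of the set of pairs $x\prec y$ in $M$ with $V^{\mathrm{iso}}\le u<V$. It vanishes for large $u$. For $\Re s>0$, set
$$\mathcal{Z}(s):=\iint\{(V^{\mathrm{iso}})^{-s}-V^{-s}\}\,dx\,dy=s\int_0^\infty u^{-s-1}W(u)\,du\,.$$
Let $s_*$ be the supremum of the real $s$ for which this converges. Let $\mathcal{N}(\tau)$ be the measure of the set of $(b,\omega,\eta,\theta)$ with $x,y\in M$, taken with respect to $db\,d\omega\,\sinh^{d-3}\eta\,d\eta\,d\theta$. The integrand of $\mathcal{Z}$ is $V^{-s}(1-w)q_s(w)$. So for real $s>0$, the change of variables in Lemma~\ref{L4.3}~(1) shows that
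\begin{equation}\label{E5.c}
\mathcal{Z}(s)<\infty\quad\text{if and only if}\quad\int_0^{\tau_0}\tau^{d-ds}\mathcal{N}(\tau)\,d\tau<\infty\,.
\end{equation}

The wall has some finite type $m$. By Lemma~\ref{L4.3}~(2), $\mathcal{N}(\tau)\le C\tau^{-(d-3)(1-1/m)}$. Hence $ds_*\ge4+(d-3)/m>4$.

For lower bounds on $\mathcal{N}$, restrict $\theta$ to a compact subset of $\Theta_0$ of positive measure, and restrict $b$ to $L/3\le b_0\le2L/3$. The tips then lie at height at least $c\tau$ above the tangent plane at $b$. Let $\delta>0$ be small, and let $\tau$ be small compared with $\delta$.
\begin{enumerate}
\item If $e^\eta\le\delta\tau^{-1/2}$, the tips have $|Y|\le C\delta\sqrt\tau$. Over this distance the wall rises by at most $C\delta^2\tau$, so $x,y\in M$. Thus $\mathcal{N}(\tau)\ge c\tau^{-(d-3)/2}$ and $ds_*\le(d+5)/2$.
\item Let $K$ be as in case (2) of the theorem and put $j:=2d$. At distance $r$ from the pole $(0,1)$, the second fundamental form of $\partial K$ is $O(r^{j-2})$. Take $b$ within spatial distance $\delta\tau^{1/j}$ of the pole, and take $e^\eta\le\delta\tau^{1/j-1}$. Then $|Y|\le C\delta\tau^{1/j}$ and the wall rises by at most $C\delta^j\tau$, so $x,y\in M$. Thus
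$$\mathcal{N}(\tau)\ge c\,\tau^{(d-2)/j}\,\tau^{-(d-3)(1-1/j)}\qquad\text{and}\qquad ds_*\le4+\frac{2d-5}j<5\,.$$
\end{enumerate}
In both cases of the theorem we conclude that $4<ds_*<\min(6,d+1)$. In particular $\hat f(s_*)\ne0$ by Equation~\eqref{E1.b}.

By Equations~\eqref{E3.b} and~\eqref{E5.c}, Fubini's theorem applies for $0<\Re s<s_*$ and gives
$$\int_0^\infty\rho^{s-1}\DD(\rho)\,d\rho=\hat f(s)\,\mathcal{Z}(s)\,.$$
Suppose that $\rho^{-1/d}\SI$ were bounded as $\rho\to\infty$. Theorem~\ref{T1.1} and Equation~\eqref{E3.a} would give $\DD=O(\rho^{-1-1/d})$. Since $\DD$ is bounded, the left side would be holomorphic for $0<\Re s<1+\frac1d$, and $\mathcal{Z}$ would extend holomorphically across $s_*$. This contradicts Landau's theorem \cite[Chapter II, Theorem 5b]{Wi}, by which the Laplace transform of a non-negative function is singular at its abscissa of convergence.\hfill\qed

\section{The proof of Theorem~\ref{T1.4} -- log terms}\label{S6}

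Let $d=3$ and take $E=\ee_0$. The weight $\sinh^{d-3}\eta$ is now $1$, so the $\eta$-integral in Lemma~\ref{L4.3} produces a logarithm. We note that $a_3=\beta_3\Gamma(\frac43)/(12\,v_3^{4/3})$.

\subsection{The logarithmic mean}
Write $f=(1+\frac34u\partial_u)f_1$, where $f_1:=(1+\frac32u\partial_u)e^{-u}$. Then $\hat f_1(\frac43)=-\Gamma(\frac43)$. Define $\DD_1$ as in Equation~\eqref{E3.a} with $f_1$ in place of $f$. Equation~\eqref{E3.b} and Lemma~\ref{L4.3} hold for $f_1$ with the same proofs. We have
\begin{equation}\label{E6.a}
\rho^{4/3}\DD=\tfrac34\,\rho\,\partial_\rho\{\rho^{4/3}\DD_1\}\,.
\end{equation}

In the formula for $\DD_1$, substitute $\tau=\epsilon\sigma$ and $\eta=r\log(1/\epsilon)$, and divide by $\epsilon^4\log(1/\epsilon)$. By Lemma~\ref{L4.3}~(2), the integrand is dominated by $C\sigma^3e^{-c\sigma^3}1_{\{r\le C+|\log\sigma|\}}$. Fix $(\sigma,b,\omega,r,\theta)$ with $b\in T$. In Equation~\eqref{E4.b} we have $|Y|\le C\epsilon^{1-r}$ on $\overline{I_\theta}$. If $r>0$, the spatial part of $Y$ has exactly this order for at least one tip. There are two cases.
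\begin{enumerate}
\item Suppose the curvature at $b$ is positive. If $r<\frac12$, the wall rises by $o(\tau)$ over the interval, so eventually $x,y\in M$, and $w\to w_0(\theta)$. If $r>\frac12$, one tip eventually lies outside $M$.
\item Suppose the curvature vanishes to infinite order at $b$. The same conclusions hold with the threshold $r=1$ in place of $r=\frac12$.
\end{enumerate}
Zeros of finite order are isolated, so these cases cover almost every $b$. The points $b\notin\overline T$ do not contribute in the limit, since $z=b-\tau hN$ must lie in the slab. There are two values of $\omega$. Dominated convergence and Equation~\eqref{E3.b} give
$$\frac{\DD_1}{\epsilon^4\log(1/\epsilon)}\longrightarrow\tfrac13\hat f_1(\tfrac43)\,A\cdot2L\,\{\tfrac12(P-P_0)+P_0\}=-\tfrac13\Gamma(\tfrac43)\,A\,L\,(P+P_0)\,.$$
We have $\log(1/\epsilon)\sim\frac13\log\rho$. Integrating Equation~\eqref{E6.a}, we find
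$$\frac1{\log R}\int_1^R\rho^{4/3}\DD\,\frac{d\rho}\rho\longrightarrow-\frac{\Gamma(\frac43)}{12\,v_3^{4/3}}\,A\,L\,(P+P_0)=-\frac{a_3}{\beta_3}\,A\,L\,(P+P_0)\,.$$
Assertion~(1) now follows from Equation~\eqref{E3.a} and Theorem~\ref{T1.1}.

\subsection{The limit for a curved wall}
Assume that the curvature is positive. By Assertion~(1), it suffices to show that $\epsilon^{-4}\DD$ has a limit. Put $\lambda:=\sqrt\tau\,e^\eta$. As in Section~\ref{S5.1}, only the range $\sqrt\tau\le\lambda\le C$ contributes. Let
$$\Phi(u):=\int_{\Theta_0}J\,1_{\{x,y\in M\}}Q(u,w)\,d\theta,\qquad\Phi_\kappa(u):=\int_{\Theta_\kappa}Q(u,w_\kappa)\,d\theta\,.$$
The function $\Phi$ also depends on $(\tau,b,\omega,\lambda)$. If $b\in T$, the argument of Section~\ref{S5.1} shows that $\Phi\to\Phi_\kappa$ as $\tau\downarrow0$, with $\kappa$ as in Equation~\eqref{E5.a}. We claim that if $\lambda\le1$ and $C\sqrt\tau\le b_0\le L-C\sqrt\tau$, then
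\begin{equation}\label{E6.b}
|\Phi(u)-\Phi_0(u)|\le C\lambda^{3/4}e^{-cu}\,.
\end{equation}

By Lemma~\ref{L4.2}~(2), the $\theta$ with $|\chi|\ge\frac14\log(1/\lambda)$ have measure $O(\lambda^{3/4})$. For the others, $|X|\le C\lambda^{-1/4}$ on $\overline{I_\theta}$, so $|Y|\le C\sqrt\tau\,\lambda^{3/4}$. The interval then lies in the slab, and over it the wall rises by at most $C\tau\lambda^{3/2}$. The coordinate $X_N$ has a uniformly bounded density on $I_\theta$, so $|w-w_0|\le C\lambda^{3/2}$. Also $x,y\in M$ unless a tip has $X_N\le C\lambda^{3/2}$. For given $(\chi,\zeta)$, this confines $h$ to a set of length $O(\lambda^{3/2})$. By Lemma~\ref{L4.2}~(1), such $\theta$ have measure $O(\lambda^{3/2})$. Since $J=1+O(\lambda^2)$, Equation~\eqref{E6.b} follows from Equation~\eqref{E3.b}.

The remaining points $b$ which contribute lie within $C\sqrt\tau$ of the two ends of the slab. Their total contribution is $O(\sqrt\tau\log(1/\tau))\,e^{-cu}$. Since $d\eta=d\lambda/\lambda$, Equation~\eqref{E6.b} and dominated convergence give
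$$\iiint\Phi\,d\eta\,d\omega\,db=LP\,\Phi_0(u)\log\frac1\tau+\int_T\int_{S^0}\int_0^\infty\{\Phi_\kappa(u)-1_{\{\lambda\le1\}}\Phi_0(u)\}\frac{d\lambda}\lambda\,d\omega\,db+o(1)\,.$$
Here the error tends to $0$ with $\tau$ for each $u$, and it is bounded by $Ce^{-cu}$. Put $u=\sigma^3$ and $\tau=\epsilon\sigma$, and integrate against $\sigma^3d\sigma$. Since $\hat f(\frac43)=0$, Equation~\eqref{E3.b} shows that
$$\int_0^\infty\sigma^3\Phi_\kappa(\sigma^3)\,d\sigma=0\qquad\text{for every }\kappa\ge0\,.$$
The term in $\log\epsilon$ and the triple integral on the right therefore drop out, and
$$\epsilon^{-4}\DD\longrightarrow-LP\int_0^\infty\sigma^3\log\sigma\;\Phi_0(\sigma^3)\,d\sigma=-\tfrac19\hat f'(\tfrac43)\,A\,LP=-\tfrac1{12}\Gamma(\tfrac43)\,A\,LP\,.$$
This agrees with the logarithmic mean and proves Assertion~(2).\hfill\qed

\end{document}
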